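\documentclass{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Global uniqueness for non-radiating waves]{A short proof of global uniqueness for non-radiating waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alexakis and Shao that a solution of $|\Box \phi| \leq |\mc{V}| |\phi|$ outside a null cone vanishes, provided it decays faster than a generic free wave and $\mc{V}$ is small relative to the excess decay.
The proof applies one elementary estimate with two different power weights and subtracts.
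It involves no corrected weights and no boundary terms, and it needs no assumptions on the derivatives of $\phi$.
The same change of variables gives a short proof of their nonlinear uniqueness theorems, again under weaker hypotheses.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction} \label{sec:intro}

This paper concerns the question of whether a wave that does not radiate must be trivial.
For free waves on Minkowski spacetime $\R^{n+1}$, the answer belongs to classical scattering theory \cite{fr, lp}.
For equations with time-dependent coefficients, it becomes a problem of unique continuation from null infinity.

Alexakis, Schlue, and Shao \cite{ass} proved local results of this kind for solutions that vanish to infinite order at infinity.
Alexakis and Shao \cite{as} then showed that a finite order suffices when the solution is regular in the entire exterior of a null cone.
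Carleman estimates in such exterior regions have since been applied to observability \cite{shao} and to inverse problems \cite{afo}.
Uniqueness theorems from radiation fields, for other equations and under other hypotheses, appear in \cite{lry, yu}.

Our purpose is to simplify the proof of the finite-order theorem of \cite{as}; we know of no earlier proof besides the original one.
The argument below is self-contained, and it yields a somewhat stronger statement.

\subsection{The Main Results} \label{sec:intro_results}

Let $n \geq 1$, $r = |x|$, and $\Box = -\partial_t^2 + \Delta_x$.
All functions are real-valued.
Following \cite{as}, we set
\[
u := \tfrac{1}{2} (t - r) \text{,} \qquad v := \tfrac{1}{2} (t + r) \text{,} \qquad f := -uv \text{,} \qquad \mc{D} := \{ u < 0 < v \} = \{ |t| < r \} \text{.}
\]
Decay is measured by the weight
\[
N := (1 + |u|)(1 + |v|) \text{,}
\]
so that $N^{-\frac{n-1}{2}}$ is the rate of a generic free wave at null infinity.

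\subsubsection{Linear Wave Equations}

The main result is the following.

\begin{theorem} \label{thm.linear}
Let $0 < p < \beta$.
Suppose $\phi \in \mc{C}^2 (\mc{D})$ satisfies
\begin{align}
\label{eq.linear} | \Box \phi | \leq | \mc{V} | | \phi | \text{,} \qquad \sup_{\mc{D}} N^\frac{n - 1 + \beta}{2} | \phi | < \infty \text{,}
\end{align}
where the potential obeys
\begin{align}
\label{eq.potential} | \mc{V} | \leq \tfrac{1}{4} \, p (\beta - p) \cdot \min ( f^{-1 + \frac{p}{2}}, f^{-1 - \frac{p}{2}} ) \text{.}
\end{align}
Then, $\phi \equiv 0$ on $\mc{D}$.
\end{theorem}

\begin{remark}
Theorem \ref{thm.linear} contains \cite[Theorem 1.1]{as}.
There, the coefficient in \eqref{eq.potential} is $B p \min (\beta - p, p)$, with $B$ an unspecified universal constant, and decay is also required of the null and angular derivatives of $\phi$.
Some restriction on the size of $\mc{V}$ is necessary, by \cite[Proposition 1.2]{as}.
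\end{remark}

\subsubsection{Nonlinear Wave Equations}

The other uniqueness theorems of \cite{as} replace the smallness of the potential by a monotonicity condition.
They can be combined into one statement.

\begin{theorem} \label{thm.nonlinear}
Let $q \geq 1$, $\beta > 0$, and $V \in \mc{C}^1 (\mc{D}) \cap L^\infty (\mc{D})$.
Suppose $\phi \in \mc{C}^2 (\mc{D})$ solves $\Box \phi + V | \phi |^{q - 1} \phi = 0$ and satisfies
\begin{align}
\label{eq.decay_nl} \sup_{\mc{D}} N^\frac{n - 1 + \beta}{2} ( | \phi | + | u \partial_u \phi | + | v \partial_v \phi | ) < \infty \text{.}
\end{align}
Assume also that, for some $0 < a < \beta$,
\begin{align}
\label{eq.monotone} ( u \partial_u + v \partial_v ) V + \left[ 2 - (q - 1) \left( \tfrac{n - 1}{2} + a \right) \right] V \geq 0 \quad \text{on } \mc{D} \text{.}
\end{align}
Then, $\phi \equiv 0$ on $\mc{D}$.
\end{theorem}

\begin{corollary} \label{thm.cor}
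Let $q \geq 1$, let $V \in \mc{C}^1 (\mc{D}) \cap L^\infty (\mc{D})$ be positive, and set
\[
\Gamma := ( u \partial_u + v \partial_v ) \log V + 2 - \tfrac{1}{2} (n - 1)(q - 1) \text{.}
\]
If $\phi \in \mc{C}^2 (\mc{D})$ satisfies \eqref{eq.decay_nl} for some $\beta > 0$, then $\phi \equiv 0$ in each of these cases:
\begin{itemize}
\item (Focusing) $\Box \phi + V | \phi |^{q - 1} \phi = 0$, and $\inf_{\mc{D}} \Gamma > 0$.
\item (Defocusing) $\Box \phi - V | \phi |^{q - 1} \phi = 0$, and $\Gamma \leq 0$.
\end{itemize}
\end{corollary}

\begin{remark}
The conditions on $\Gamma$ are those of \cite[Theorems 1.3, 1.6, and 1.7]{as}, so Corollary \ref{thm.cor} contains these theorems.
Two of their hypotheses are not needed: the decay of angular derivatives and, in the focusing case, the additional decay of $V | \phi |^{q + 1}$.
\end{remark}

\subsection{The Main Estimates} \label{sec:intro_estimates}

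The natural Carleman weights on $\mc{D}$ are the powers of $f$, but the associated multiplier identity has no zero-order bulk term.
In \cite{as}, such a term is created by correcting the weight, differently on $\{ f < 1 \}$ and on $\{ f > 1 \}$, and matching the two currents along $\{ f = 1 \}$.
The estimate is then applied on bounded domains, whose boundary fluxes are controlled using coarea formulas and a conformal inversion.

Both steps can be avoided.
Let $s = \frac{1}{2} \log f$ and $\psi = r^\frac{n-1}{2} \phi$.
The uncorrected weight $e^{as}$ already controls $\psi_s + a \psi$, for every $a > 0$.
Two such weights therefore control $\psi$ itself, because
\begin{align}
\label{eq.subtract} (b - a) \psi = ( \psi_s + b \psi ) - ( \psi_s + a \psi ) \text{.}
\end{align}
The price is the ratio $e^{(b - a) |s|}$ of the larger weight to the smaller one.
For $b - a = p$, this is exactly what the decay of the potential in \eqref{eq.potential} pays for.
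Moreover, in suitable coordinates the equation has coefficients independent of $s$.
Thus, mollification in $s$ can replace the analysis of boundary terms.

Several ingredients are taken from earlier work.
The dilation multiplier and the weights $f^a$ are those of \cite{as}.
For compactly supported functions, Proposition \ref{thm.prelim} follows from the identity in \cite[Section 2.1]{as}, by retaining a square that is used up there in the Cauchy--Schwarz inequality.
The monotonicity behind Theorem \ref{thm.nonlinear} is that of \cite[Section 2.3]{as}.
Logarithmic radial coordinates and spherical harmonics are standard in elliptic unique continuation \cite{abg, jer}, and the treatment of such problems as differential inequalities in $s$ goes back to Agmon and Nirenberg \cite{an}.
Pairs of Carleman weights have also been used for a different purpose, namely to avoid critical points; see \cite{rt}.
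What we add is the subtraction \eqref{eq.subtract} and the removal of the boundary analysis.

The proof of Theorem \ref{thm.linear} consists of Sections \ref{sec:prelim}, \ref{sec:linear}, \ref{sec:decay}, and \ref{sec:proof_linear}.

\section{Global Estimates} \label{sec:estimates}

We identify $\mc{D}$ with the cylinder $\mc{M} := \R_s \times \R_y \times \Sph^{n-1}_\omega$ through
\[
u = - e^{s - y} \text{,} \qquad v = e^{s + y} \text{,} \qquad \omega = x / r \text{.}
\]
Then,
\begin{align}
\label{eq.coord} f = e^{2s} \text{,} \qquad r = 2 e^s \cosh y \text{,} \qquad \partial_s = u \partial_u + v \partial_v \text{,} \qquad \partial_y = v \partial_v - u \partial_u \text{.}
\end{align}
Integrals over $\mc{M}$, and the $L^2$-norm $\| \cdot \|$, are taken with respect to $ds \, dy \, d\omega$.
If $n = 1$, then $\Sph^0$ carries counting measure, and angular derivatives are zero.

Let $\psi := r^\frac{n-1}{2} \phi$ and $c_n := \frac{1}{4} (n - 1)(n - 3)$.
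In polar coordinates,
\[
r^\frac{n-1}{2} \Box \phi = - \partial_u \partial_v \psi + r^{-2} ( \Delta_\omega - c_n ) \psi \text{.}
\]
By \eqref{eq.coord}, we have $\partial_s^2 - \partial_y^2 = -4 f \partial_u \partial_v$ and $4 f r^{-2} = \sech^2 y$.
Hence,
\begin{align}
\label{eq.L} 4 f r^\frac{n-1}{2} \Box \phi = L \psi \text{,} \qquad L := \partial_s^2 - \partial_y^2 + \sech^2 y \, ( \Delta_\omega - c_n ) \text{.}
\end{align}
Finally, if $w := e^{as} \psi$, then $e^{as} L \psi = L_a w$, where
\begin{align}
\label{eq.La} L_a w := w_{ss} - w_{yy} - 2 a w_s + a^2 w + \sech^2 y \, ( \Delta_\omega - c_n ) w \text{.}
\end{align}

\subsection{The Preliminary Estimate} \label{sec:prelim}

We begin with a single weight.

\begin{proposition} \label{thm.prelim}
Let $a > 0$ and $\psi \in \mc{C}^2 (\mc{M})$.
If $e^{as} \psi, e^{as} L \psi \in L^2 (\mc{M})$, then
\begin{align}
\label{eq.prelim} 2 a \, \| e^{as} ( \psi_s + a \psi ) \| \leq \| e^{as} L \psi \| \text{.}
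\end{align}
\end{proposition}

\begin{proof}
With $w = e^{as} \psi$, the claim reads $2 a \| w_s \| \leq \| L_a w \|$.
By Parseval's identity, it suffices to prove this for each coefficient in an orthonormal basis of real spherical harmonics.
Fix a harmonic, with eigenvalue $- \lambda$, and let $z (s, y)$ and $g (s, y)$ be the corresponding coefficients of $w$ and $L_a w$.
Then, $z \in \mc{C}^2 (\R^2)$, both $z$ and $g$ lie in $L^2 (\R^2)$, and
\begin{align}
\label{eq.mode} z_{ss} - z_{yy} + U z - 2 a z_s = g \text{,} \qquad U (y) := a^2 - ( \lambda + c_n ) \sech^2 y \text{.}
\end{align}
Since $U$ is independent of $s$,
\begin{align}
\label{eq.divergence} z_s ( z_{ss} - z_{yy} + U z ) = \tfrac{1}{2} \partial_s ( z_s^2 + z_y^2 + U z^2 ) - \partial_y ( z_s z_y ) \text{.}
\end{align}
So the left-hand side has integral zero for $z \in \mc{C}_c^\infty (\R^2)$ and, by density, for $z \in H^2 (\R^2)$.
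If $z \in H^2$, then pairing \eqref{eq.mode} with $z_s$ gives $2 a \| z_s \|^2 = - \int g z_s$, and so $2 a \| z_s \| \leq \| g \|$.

In general, let $z^\varepsilon$ and $g^\varepsilon$ be standard mollifications in the variable $s$ alone.
They again satisfy \eqref{eq.mode}.
The functions $z^\varepsilon, z^\varepsilon_s, z^\varepsilon_{ss}, g^\varepsilon$ lie in $L^2$, and by \eqref{eq.mode} so does $z^\varepsilon_{yy}$.
Thus, $z^\varepsilon \in H^2$ by Plancherel's theorem, and $2 a \| z^\varepsilon_s \| \leq \| g^\varepsilon \| \leq \| g \|$.
Since $z^\varepsilon_s \to z_s$ pointwise as $\varepsilon \searrow 0$, Fatou's lemma completes the proof.
\end{proof}

\subsection{The Linear Estimate} \label{sec:linear}

We now use two weights.

\begin{theorem} \label{thm.two}
Let $0 < a < b$, and let $m := \min ( e^{as}, e^{bs} )$.
If $\psi$ satisfies the hypotheses of Proposition \ref{thm.prelim} with both exponents $a$ and $b$, then
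\begin{align}
\label{eq.two} (b - a) \| m \psi \| \leq \left( \frac{1}{2a} + \frac{1}{2b} \right) \| m e^{(b - a) |s|} L \psi \| \text{.}
\end{align}
\end{theorem}

\begin{proof}
By \eqref{eq.subtract} and \eqref{eq.prelim},
\begin{align*}
(b - a) \| m \psi \| &\leq \| e^{as} ( \psi_s + a \psi ) \| + \| e^{bs} ( \psi_s + b \psi ) \| \\
&\leq \frac{1}{2a} \| e^{as} L \psi \| + \frac{1}{2b} \| e^{bs} L \psi \| \text{,}
\end{align*}
and $\max ( e^{as}, e^{bs} ) = m e^{(b - a) |s|}$.
\end{proof}

\subsection{The Nonlinear Estimate} \label{sec:nonlinear}

The next result is used only for Theorem \ref{thm.nonlinear}.
Since mollification does not commute with the nonlinearity, we use a cutoff instead.

\begin{theorem} \label{thm.nl_est}
Let $a > 0$ and $q \geq 1$, and let $k \in \mc{C}^1 (\mc{M})$ satisfy $k_s \geq 0$.
Suppose $w \in \mc{C}^2 (\mc{M})$ solves
\begin{align}
\label{eq.nl} L_a w + k | w |^{q - 1} w = 0 \text{,}
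\end{align}
that $w, w_s, w_y \in L^2 (\mc{M})$, and that $k | w |^{q + 1}$ is integrable on $\{ s < 0 \}$.
Then,
\begin{align}
\label{eq.nl_est} \int_{ \{ |s| < R, \, |y| < R \} } w_s^2 = O ( R^{-1} ) \quad \text{as } R \nearrow \infty \text{.}
\end{align}
In particular, $w \equiv 0$.
\end{theorem}

\begin{proof}
Fix an even $\eta \in \mc{C}_c^\infty (\R)$ that equals $1$ on $[-1, 1]$ and is nonincreasing on $[0, \infty)$.
For $R \geq 1$, let $\chi := \eta (s / R) \eta (y / R)$.
Write $\chi_s = \zeta_- - \zeta_+$, with $\zeta_\pm \geq 0$ supported in $\{ \pm s > 0 \}$.
The functions $\zeta_\pm$ are smooth and compactly supported, and $\chi_y$, $\zeta_\pm$, and the first derivatives of $\zeta_\pm$ are all $O (R^{-1})$.
Therefore, any of these times a quadratic expression in $w, w_s, w_y$ with bounded coefficients has integral $O (R^{-1})$.
The only terms not of this form will involve
\[
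\Theta := \sech^2 y \, | \nabla_\omega w |^2 \text{,} \qquad P := k | w |^{q + 1} \text{.}
\]

Multiply \eqref{eq.nl} by $\chi w_s$ and integrate by parts.
We use \eqref{eq.divergence}, with $z = w$ and $U = a^2 - c_n \sech^2 y$, together with
\[
\int_{\Sph^{n-1}} \sech^2 y \, w_s \Delta_\omega w = - \frac{1}{2} \partial_s \int_{\Sph^{n-1}} \Theta \text{,} \qquad k | w |^{q - 1} w w_s = \frac{ P_s - k_s | w |^{q + 1} }{q + 1} \text{.}
\]
The result is
\begin{align}
\label{eq.energy} \int \chi \left( 2 a w_s^2 + \frac{ k_s | w |^{q + 1} }{q + 1} \right) = \int ( \zeta_- - \zeta_+ ) \left( \frac{\Theta}{2} - \frac{P}{q + 1} \right) + O (R^{-1}) \text{.}
\end{align}
Multiplying \eqref{eq.nl} instead by $\zeta_\pm w$ and integrating by parts once gives
\begin{align}
\label{eq.virial} \int \zeta_\pm \Theta = \int \zeta_\pm P + O (R^{-1}) \text{.}
\end{align}

We use \eqref{eq.virial} to eliminate $\Theta$ on $\{ s < 0 \}$ and $P$ on $\{ s > 0 \}$.
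The right-hand side of \eqref{eq.energy} becomes
\[
\left( \frac{1}{2} - \frac{1}{q + 1} \right) \left( \int \zeta_- P - \int \zeta_+ \Theta \right) + O (R^{-1}) \text{.}
\]
This is at most $O (R^{-1})$, since $q \geq 1$, $\Theta \geq 0$, and $P$ is integrable on $\{ s < 0 \}$.
As $k_s \geq 0$, we obtain \eqref{eq.nl_est}.
Thus, $w$ is independent of $s$, and $w \in L^2 (\mc{M})$ forces $w \equiv 0$.
\end{proof}

\section{Proofs of the Main Results} \label{sec:proofs}

\subsection{The Decay Assumptions} \label{sec:decay}

Pointwise decay is converted into weighted integrability by one computation.

\begin{lemma} \label{thm.decay}
If $0 < a < \beta$, then $e^{as} r^\frac{n-1}{2} N^{- \frac{n - 1 + \beta}{2}} \in L^2 (\mc{M})$.
\end{lemma}

\begin{proof}
We have $r = |u| + v \leq N$, $e^{2as} = |u|^a v^a$, and $ds \, dy = ( 2 |u| v )^{-1} du \, dv$.
Hence, the squared norm is at most
\[
\int_{\mc{M}} e^{2as} N^{-\beta} = \frac{ | \Sph^{n-1} | }{2} \left( \int_0^\infty \frac{ \xi^{a - 1} }{ (1 + \xi)^\beta } \, d\xi \right)^2 < \infty \text{.} \qedhere
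\]
\end{proof}

\subsection{Proof of Theorem \ref{thm.linear}} \label{sec:proof_linear}

Let $\psi = r^\frac{n-1}{2} \phi$.
Since $\min ( f^\frac{p}{2}, f^{-\frac{p}{2}} ) = e^{-p |s|}$, it follows from \eqref{eq.linear}, \eqref{eq.potential}, and \eqref{eq.L} that
\begin{align}
\label{eq.Lpsi} | L \psi | \leq p (\beta - p) \, e^{-p |s|} | \psi | \text{.}
\end{align}
Take $0 < a < \beta - p$ and $b = a + p$, so that $b < \beta$.
By Lemma \ref{thm.decay} and \eqref{eq.Lpsi}, the hypotheses of Theorem \ref{thm.two} hold, and $\| m \psi \| < \infty$.
Inserting \eqref{eq.Lpsi} into \eqref{eq.two} and dividing by $p$ gives
\[
\| m \psi \| \leq (\beta - p) \left( \frac{1}{2a} + \frac{1}{2b} \right) \| m \psi \| \text{.}
\]
As $a \nearrow \beta - p$, the constant on the right tends to $1 - \frac{p}{2 \beta} < 1$.
Fixing $a$ for which this constant is less than $1$, we conclude that $\psi \equiv 0$.
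\qed

\subsection{Proofs of Theorem \ref{thm.nonlinear} and Corollary \ref{thm.cor}} \label{sec:proof_nonlinear}

With $a$ as in \eqref{eq.monotone}, let
\[
\rho := e^{as} r^\frac{n-1}{2} \text{,} \qquad w := \rho \phi \text{,} \qquad k := 4 f \rho^{1 - q} V \text{.}
\]
By \eqref{eq.L} and \eqref{eq.La}, $w$ solves \eqref{eq.nl}.
From \eqref{eq.coord}, we have
\[
f_s = 2 f \text{,} \qquad \rho_s = \left( \tfrac{n - 1}{2} + a \right) \rho \text{,} \qquad \rho_y = \tfrac{n - 1}{2} \tanh y \cdot \rho \text{.}
\]
Thus, $k_s$ is $4 f \rho^{1 - q}$ times the left-hand side of \eqref{eq.monotone}, so $k_s \geq 0$.
By \eqref{eq.decay_nl} and \eqref{eq.coord},
\[
| w | + | w_s | + | w_y | \lesssim \rho N^{- \frac{n - 1 + \beta}{2}} \text{,}
\]
and the right-hand side lies in $L^2 (\mc{M})$ by Lemma \ref{thm.decay}.
Finally, $k | w |^{q + 1} = 4 f V | \phi |^{q - 1} w^2$ is integrable on $\{ s < 0 \}$, because $f$, $V$, and $\phi$ are bounded there.
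Theorem \ref{thm.nl_est} now gives $w \equiv 0$, which proves Theorem \ref{thm.nonlinear}.

For Corollary \ref{thm.cor}, we apply Theorem \ref{thm.nonlinear} with potential $\pm V$.
Condition \eqref{eq.monotone} then reads $\pm [ \Gamma - (q - 1) a ] \geq 0$.
This holds for all small $a > 0$ in the focusing case, and for all $a > 0$ in the defocusing case.
\qed

\end{document}
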